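\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}

\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\H{\mathcal H}
\def\F{\mathfrak F}
\def\En{\mathfrak R}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title{Minimality of discs for a general Riesz-type energy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Novaga and Pratelli: among planar sets of given area, only discs minimise the perimeter plus a small multiple of a repulsive energy with radial kernel. The kernel need only be nonnegative and locally integrable, and the smallness condition is explicit. The proof compares a set with one translate at a time, by cutting it along two parallel lines and applying the Wulff inequality for a lens.
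\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In Gamow's liquid drop model \cite{Gam}, a nucleus is a uniformly charged region of prescribed volume, whose energy is its surface area plus its Coulomb self-interaction. The ball is the best shape for the first term and the worst for the second, so one expects it to be optimal only while the repulsion is weak. An account of the model can be found in \cite{CMT}.

This paper concerns the planar problem with a general radial kernel $g:\R^2\setminus\{0\}\to[0,+\infty)$. For $\eps>0$ and a measurable set $E\subseteq\R^2$, the energy is
\[
\F_\eps(E):=P(E)+\eps\,\En(E)\,,\qquad \En(E):=\iint_{E\times E}g(y-x)\,dy\,dx\,,
\]
where $P$ is the perimeter. We minimise it among sets with the same area as the unit disc $B$, and we write $g(r)$ for the value of $g$ on the circle $|x|=r$.

For power kernels, the minimality of balls for small $\eps$ was established in \cite{KM1,KM2,Jul,FFMMM}. Novaga and Pratelli \cite[Theorem~1.1]{NP} proved it in the plane for every radial, decreasing, positive definite $g$ with $\int_0^1 g(r)\,dr<+\infty$. Carazzato, Fusco and Pratelli \cite{CFP} then treated all radial, decreasing, locally integrable kernels, in any dimension. For the kernel $1/|x|$, the exact threshold has now been determined in $\R^3$ by Chodosh and Gianocca \cite{CG}, and in $\R^2$ by Luo and Wei \cite{LW}. Our aim is a short proof of the following form of the theorem of Novaga and Pratelli.

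\begin{theorem}\label{main}
Let $g:\R^2\setminus\{0\}\to[0,+\infty)$ be radial and measurable, with $\int_0^2 g(r)\,r\,dr<+\infty$, and set
\[
\Lambda:=4\int_0^2 g(r)\,r\arcsin(r/2)\,dr<+\infty\,.
\]
Then every set $E\subseteq\R^2$ with $|E|=\pi$ and $P(E)<+\infty$ satisfies
\begin{equation}\label{deficit}
\En(E)\geq\En(B)-\Lambda\big(P(E)-P(B)\big)\,.
\end{equation}
If $\eps>0$ and $\eps\Lambda<1$, then $B$ minimises $\F_\eps$ among measurable sets of area $\pi$, and it is the only minimiser up to translations and null sets.
\end{theorem}

\noindent The kernels of \cite[Theorem~1.1]{NP} are integrable on $(0,1)$ and bounded on $[1,2]$, so that result is contained in Theorem~\ref{main}. Neither monotonicity nor positive definiteness is needed. The threshold is not sharp in general: for $g(x)=1/|x|$ we obtain $1/\Lambda=1/(4\pi-8)\approx0.22$, while the exact value is $3\sqrt2/8\approx0.53$ by \cite{LW}. Our argument is planar, and does not give the higher-dimensional part of \cite{CFP}.

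\smallskip

The earlier proofs for general kernels first construct a minimiser, then show that it is close to a ball, and finally expand $\En$ around the ball. In \cite{NP} this requires the exclusion of holes and of extra components, the quantitative isoperimetric inequality, and a Bonnesen-type estimate. In \cite{CFP} it requires the regularity theory for almost minimal boundaries, Fuglede's inequality, and fine estimates for the potential of a ball. Julin \cite{Jul} compares every competitor with the ball directly, as we do, but he treats the Coulomb kernel and relies on the strong quantitative isoperimetric inequality of \cite{FJ}.

We need no existence, regularity or stability result, and no reduction to connected or convex sets. The theorem follows by integrating an inequality in which the kernel does not appear.

\begin{prop}[Averaged translations]\label{average}
Let $0<r<2$, $a:=\arcsin(r/2)$ and $z_\theta:=r(\cos\theta,\sin\theta)$. If $E\subseteq\R^2$ has finite perimeter and $2a-\sin 2a<|E|<+\infty$, in particular if $|E|=\pi$, then
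\begin{equation}\label{avg}
\int_0^{2\pi}\Big(|E\setminus(E+z_\theta)|-|B\setminus(B+z_\theta)|\Big)\,d\theta\leq 4a\big(P(E)-P(B)\big)\,.
\end{equation}
\end{prop}

The starting point is the classical bound $|E\setminus(E+z)|\leq\frac12\int_{\partial E}|z\cdot\nu|\,d\H^1$, see for instance \cite{Gal}. Its average over directions was used to estimate the Coulomb energy from below in \cite[Lemma~2.1]{LW}. That bound cannot give \eqref{deficit}, because it is strict for the disc. In Lemma~\ref{key} we replace the segment $[-z/2,z/2]$, whose support function is $|z\cdot\nu|/2$, with a lens having the same endpoints, and we subtract the area of the lens. The new bound is exact for the disc. It is similar in form to Bonnesen's inequality \cite{Bon}, and its proof uses the familiar reflection argument from Dido's problem, but to our knowledge it is new. The closest results we know are those of Frank and Ivanisvili \cite{FI} and of Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ}. They show, through a reduction to convex sets, that the disc maximises the fractional perimeter at fixed perimeter. This also follows from Proposition~\ref{average}, as we explain at the end.

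\smallskip

Section~\ref{secnot} lists the classical facts we use and introduces the lens. Section~\ref{sectrans} contains the translation estimate and the proof of Proposition~\ref{average}. Theorem~\ref{main} is deduced in Section~\ref{secdisc}.

\section{Notation and preliminary facts}\label{secnot}

By a \emph{polygon} we mean a finite union of closed nondegenerate triangles, so it may be disconnected or have holes. Its outer unit normal is denoted by $\nu=(\nu_1,\nu_2)$. Let $K$ be a compact convex set with the origin in its interior. For a polygon $E$ and an open set $A$ we put
\[
h_K(\nu):=\max_{x\in K}x\cdot\nu\,,\qquad P_K(E;A):=\int_{A\cap\partial E}h_K(\nu)\,d\H^1\,,\qquad P_K(E):=P_K(E;\R^2)\,.
\]
We shall use four textbook facts.
\begin{itemize}
\item[(i)] \emph{The isoperimetric inequality} \cite[Theorem~14.1]{M}. If $|E|<+\infty$, then $P(E)^2\geq4\pi|E|$. For $|E|>0$, equality holds only if $E$ is a disc up to a null set.
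\item[(ii)] \emph{Approximation} \cite[Theorem~13.8 and Remark~13.13]{M}. If $E$ has finite area and perimeter, there are polygons $E_k$ with $|E_k\Delta E|\to0$ and $P(E_k)\to P(E)$.
\item[(iii)] \emph{Cauchy's formula} \cite{Sch}. One has $\int_{\S^1}h_K\,d\H^1=P(K)$.
\item[(iv)] \emph{The Wulff inequality} \cite[Theorem~20.8]{M}. Every polygon $F$ satisfies $P_K(F)\geq2\sqrt{|K|\,|F|}$.
\end{itemize}
For polygons, (iv) is just the limit $\delta\searrow0$ in
\[
\big(|F|^{1/2}+\delta|K|^{1/2}\big)^2\leq|F+\delta K|\leq|F|+\delta P_K(F)+O(\delta^2)\,.
\]
The left inequality is that of Brunn and Minkowski. The right one holds because, outside $O(\delta)$-neighbourhoods of the vertices, $F+\delta K$ is covered by $F$ and by the rectangles of height $\delta h_K(\nu)$ erected on its sides.

\begin{defin}[The lens]
Let $0<r<2$ and $a=\arcsin(r/2)$. For $z=(r,0)$ we set
\[
L_z:=\big\{x\in\R^2:\ x_1^2+(|x_2|+\cos a)^2\leq1\big\}\,.
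\]
For $z=z_\theta$, the set $L_z$ is obtained by rotating $L_{(r,0)}$ through the angle $\theta$.
\end{defin}

\noindent Thus $L_{(r,0)}$ consists of the two caps $\overline B\cap\{\pm x_2\geq\cos a\}$, pushed together along their bases as in Figure~\ref{fig}. It is convex and symmetric about both axes. Its boundary is made of two arcs of length $2a$, which meet at $(\pm r/2,0)$. Subtracting a triangle from a sector, we find
\begin{equation}\label{area}
|L_z|=2a-\sin2a<\pi\,.
\end{equation}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=1.4]
\fill[red!25] (40:1) arc(40:140:1) -- cycle;
\fill[red!25] (220:1) arc(220:320:1) -- cycle;
\draw[line width=1] (0,0) circle(1);
\draw[dashed] (-1.2,.643) -- (1.2,.643);
\draw[dashed] (-1.2,-.643) -- (1.2,-.643);
\draw (0,.643) -- (0,0) -- (40:1);
\draw (40:.25) arc(40:90:.25);
\draw (65:.4) node {$a$};
\draw (0,-1.3) node {$B$};
\begin{scope}[shift={(3,0)}]
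\filldraw[fill=red!25,line width=1] (.766,0) arc(40:140:1) arc(220:320:1);
\draw[dashed] (-.766,0) -- (.766,0);
\draw (-.766,0) node[anchor=east] {$-\frac z2$};
\draw (.766,0) node[anchor=west] {$\frac z2$};
\draw (0,-1.3) node {$L_z$};
\end{scope}
\begin{scope}[shift={(6.1,0)}]
\fill[red!25] (-1,-.6) -- (.1,-1) -- (.9,-.6) -- cycle;
\fill[red!25] (1,.6) -- (.6,1.1) -- (.2,.6) -- cycle;
\fill[red!25] (-.2,.6) -- (-.6,1.05) -- (-1,.6) -- cycle;
\draw[line width=1] (-1,-.6) -- (.1,-1) -- (.9,-.6) -- (1.2,0) -- (1,.6) -- (.6,1.1) -- (.2,.6) -- (0,.1) -- (-.2,.6) -- (-.6,1.05) -- (-1,.6) -- (-1.15,-.1) -- cycle;
\draw[dashed] (-1.35,.6) -- (1.35,.6) node[anchor=west] {$x_2=t$};
\draw[dashed] (-1.35,-.6) -- (1.35,-.6) node[anchor=west] {$x_2=s$};
\draw (0,-1.3) node {$E$};
\end{scope}
\end{tikzpicture}
\caption{The disc, the lens, and the cuts made in the proof of Lemma~\ref{key}. The shaded area is $|L_z|$ in all three pictures.}\label{fig}
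\end{figure}

\begin{lemma}\label{lens}
Let $|z|=r\in(0,2)$ and $a=\arcsin(r/2)$. Then
\begin{equation}\label{disc}
|B\setminus(B+z)|+|L_z|=4a\,,
\end{equation}
and every polygon $E$ satisfies
\begin{equation}\label{rotate}
\int_0^{2\pi}P_{L_{z_\theta}}(E)\,d\theta=4a\,P(E)\,.
\end{equation}
\end{lemma}

\begin{proof}
We may take $z=(r,0)$. A horizontal chord of $B$ of length $\ell$ meets $B\setminus(B+z)$ in length $\min\{\ell,r\}$, and $\ell\leq r$ exactly in the two caps. Hence $|B\setminus(B+z)|=|L_z|+2r\cos a=|L_z|+2\sin2a$, and \eqref{disc} follows from \eqref{area}.

For any unit vector $\nu$, Cauchy's formula gives
\[
\int_0^{2\pi}h_{L_{z_\theta}}(\nu)\,d\theta=\int_{\S^1}h_{L_z}\,d\H^1=P(L_z)=4a\,.
\]
Integrating over $\partial E$, we obtain \eqref{rotate}.
\end{proof}

\section{An estimate for translations}\label{sectrans}

The next lemma is the main step of the proof.

\begin{lemma}[Lens inequality]\label{key}
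Let $0<|z|<2$, and let $E$ be a polygon with $|E|>|L_z|$. Then
\begin{equation}\label{lensineq}
|E\setminus(E+z)|+|L_z|\leq P_{L_z}(E)\,.
\end{equation}
\end{lemma}

\begin{proof}
Rotate so that $z=(r,0)$, and write $L=L_z$. Since $|E|>|L|$, there are $s<t$ with
\[
|E\cap\{x_2<s\}|=|E\cap\{x_2>t\}|=\frac{|L|}2\,.
\]
Let $S=\{s<x_2<t\}$ be the strip between the two cuts, so that $|E\setminus S|=|L|$.

\step{I}{Outside the strip.}
Let $F$ be the closure of the union of $E\cap\{x_2>t\}$ and its reflection in the line $x_2=t$. This is a polygon of area $|L|$. Up to finitely many points, its boundary consists of $\partial E\cap\{x_2>t\}$ and the reflection of this set. Since $h_L(\nu_1,-\nu_2)=h_L(\nu_1,\nu_2)$, the Wulff inequality gives
\[
2P_L(E;\{x_2>t\})=P_L(F)\geq2|L|\,.
\]
The same argument applies below the line $x_2=s$. Therefore
\begin{equation}\label{caps}
P_L(E;\R^2\setminus\overline S)\geq2|L|\,.
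\end{equation}

\step{II}{Inside the strip.}
For all but finitely many $y$, the horizontal section of $E$ at height $y$ is a union of $n(y)$ disjoint intervals, whose $2n(y)$ endpoints form the section of $\partial E$. Each interval contributes at most $r$ to the length of the section of $E\setminus(E+z)$. Projecting the sides of $E$ on the vertical axis, we get
\begin{equation}\label{strip}
\big|S\cap\big(E\setminus(E+z)\big)\big|\leq r\int_s^t n(y)\,dy=\frac r2\int_{S\cap\partial E}|\nu_1|\,d\H^1\leq P_L(E;S)\,,
\end{equation}
where the last inequality holds because $(\pm r/2,0)\in L$.

\smallskip

The part of $E\setminus(E+z)$ outside $S$ has area at most $|E\setminus S|=|L|$. Adding \eqref{caps} and \eqref{strip}, we conclude that
\[
P_L(E)\geq2|L|+\big|S\cap\big(E\setminus(E+z)\big)\big|\geq|L|+|E\setminus(E+z)|\,.\qedhere
\]
\end{proof}

It remains to average over the direction of $z$.

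\begin{proof}[Proof of Proposition~\ref{average}]
Suppose first that $E$ is a polygon. By \eqref{area}, Lemma~\ref{key} applies to every $z_\theta$. Subtracting \eqref{disc} from \eqref{lensineq}, we have
\[
|E\setminus(E+z_\theta)|-|B\setminus(B+z_\theta)|\leq P_{L_{z_\theta}}(E)-4a\,.
\]
By \eqref{rotate}, the integral of the right-hand side over $(0,2\pi)$ is $4a(P(E)-2\pi)$. This is \eqref{avg}.

For a general $E$, take polygons $E_k$ as in (ii). For large $k$ they satisfy $|E_k|>2a-\sin2a$, and hence \eqref{avg}. The inequality passes to the limit, since $P(E_k)\to P(E)$ and since $|E_k\setminus(E_k+z)|$ differs from $|E\setminus(E+z)|$ by at most $2|E_k\Delta E|$, for every $z$.
\end{proof}

\section{Minimality of the disc for small $\eps$}\label{secdisc}

We can now bring in the kernel.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $|E|=\pi$ and $P(E)<+\infty$. The change of variables $z=y-x$ gives
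\[
\En(E)=\int_{\R^2}g(z)\,|E\cap(E+z)|\,dz\geq\int_{\{|z|<2\}}g(z)\Big(\pi-|E\setminus(E+z)|\Big)\,dz\,.
\]
The last integral is finite by the assumption on $g$. For $E=B$ equality holds, because $B\cap(B+z)$ is empty when $|z|\geq2$. In particular $\En(B)<+\infty$. Using polar coordinates and Proposition~\ref{average}, we obtain
\[
\begin{split}
\En(B)-\En(E)&\leq\int_0^2g(r)\,r\int_0^{2\pi}\Big(|E\setminus(E+z_\theta)|-|B\setminus(B+z_\theta)|\Big)\,d\theta\,dr\\
&\leq\Lambda\big(P(E)-P(B)\big)\,,
\end{split}
\]
which is \eqref{deficit}. Consequently,
\[
\F_\eps(E)-\F_\eps(B)\geq(1-\eps\Lambda)\big(P(E)-P(B)\big)\,.
\]
If $\eps\Lambda<1$, the isoperimetric inequality shows that the right-hand side is strictly positive unless $E$ is a translate of $B$ up to a null set. Sets of infinite perimeter have infinite energy, and translates of $B$ have the same energy as $B$, so the theorem follows.
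\end{proof}

We end with the consequence announced in the introduction, which plays no role in the proof above. Let $|E|<+\infty$ and $P(E)=P(B)$. Then the left-hand side of \eqref{avg} is nonpositive for \emph{every} $r>0$. Indeed, if $r<2$ and $|E|>|L_{z_\theta}|$, this is Proposition~\ref{average}. If $r<2$ and $|E|\leq|L_{z_\theta}|$, it follows from $|L_{z_\theta}|\leq|B\setminus(B+z_\theta)|$, which we saw in the proof of Lemma~\ref{lens}. If $r\geq2$, it follows from $|E|\leq\pi=|B\setminus(B+z_\theta)|$. Hence, for every nonnegative radial measurable kernel $k$,
\[
\int_E\int_{\R^2\setminus E}k(y-x)\,dy\,dx\leq\int_B\int_{\R^2\setminus B}k(y-x)\,dy\,dx\,.
\]
For $k(x)=|x|^{-2-\sigma}$ with $0<\sigma<1$, this is the inequality of \cite{FI,LYYYZ}.

\end{document}
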